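\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mcg}{\operatorname{Mod}^{\pm}}
\DeclareMathOperator{\pmcg}{PMod}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cl}{cl}

\title[Finite rigidity in every genus]{Finite rigidity of the non-separating curve complex in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the orientable surfaces of finite type whose non-separating curve complex is finitely rigid: they are those of positive genus and complexity at least three. For these surfaces every component of the complex is exhausted by finite sets that are rigid for maps into the whole curve complex of any surface of no greater complexity. We also determine when local injectivity can be dropped.
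\end{abstract}

\maketitle

\section{Introduction}

Let $S=S_{g,n}$ be the connected orientable surface of genus $g$ with $n$ punctures, and let $\xi(S)=3g-3+n$ be its \emph{complexity}. The \emph{curve complex} $\CC(S)$ has a vertex for each isotopy class of essential simple closed curves, and a simplex for each family of classes that can be realized disjointly. The non-separating curves span the \emph{non-separating curve complex} $\N(S)$. It is empty for $g=0$, has infinitely many components for $g=1$, and is connected for $g\geq 2$.

The extended mapping class group $\mcg(S)$ acts on both complexes. By theorems of Ivanov \cite{Iv}, Korkmaz \cite{Ko} and Luo \cite{Luo}, this action accounts for all automorphisms of $\CC(S)$, apart from a few small surfaces. Shackleton \cite{Sh} extended this to locally injective maps into the curve complex of a surface of no greater complexity. Hern\'andez Hern\'andez \cite{H2,H3} treated \emph{edge-preserving} maps, that is, maps on vertices that send edges to edges. For $g\geq2$, Irmak proved that the automorphisms of $\N(S)$ come from homeomorphisms \cite{Ir1}, and later that all its edge-preserving self-maps do \cite{Ir2}.

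Aramayona and Leininger \cite{AL1,AL2} discovered that the rigidity of $\CC(S)$ can be detected on finite subcomplexes. In the same spirit, a finite subcomplex $X\subset\N(S)$ is a \emph{finite rigid set} if every locally injective simplicial map $X\to\N(S)$ is the restriction of a mapping class. De Pool \cite{DP} proved that for $g\geq 3$ the complex $\N(S)$ is exhausted by finite rigid sets with trivial pointwise stabilizer.

Here we find the exact range of validity of De Pool's theorem. We also allow the target surface to differ from $S$, and the image to contain separating curves.

\begin{theorem}\label{thm:main}
Let $S$ have genus $g\geq1$ and complexity $\xi(S)\geq3$, and let $\N_0$ be a component of $\N(S)$. There are finite subcomplexes $X_1\subset X_2\subset\cdots$ with union $\N_0$ and the following property. For every connected orientable surface $S'$ of finite type with $\xi(S')\leq\xi(S)$, every locally injective simplicial map
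\[\phi:X_i\to\CC(S')\]
is induced by a homeomorphism $S\to S'$, unique up to isotopy.

When $S=S_{2,0}$, uniqueness is up to the hyperelliptic involution, and the target $\CC(S_{0,6})$ is to be replaced by the isomorphic complex $\CC(S_{2,0})$.
\end{theorem}

From genus two onwards we have $\N_0=\N(S)$, and no injectivity is needed.

\begin{theorem}\label{thm:edge}
If $g\geq2$, the sets $X_i$ can be chosen so that the conclusion of Theorem \ref{thm:main} also holds for every edge-preserving map $X_i\to\N(S')$ and, provided $S\neq S_{2,0}$, for every edge-preserving map $X_i\to\CC(S')$.
\end{theorem}

None of the remaining restrictions can be removed.

\begin{theorem}\label{thm:sharp}
Let $S=S_{g,n}$ with $g\geq1$.
\begin{enumerate}
\item If $\xi(S)\leq2$, every finite rigid set of $\N(S)$ is a simplex.
\item If $g=1$, then $\N(S)$ has no exhaustion by finite rigid sets. Moreover, if every edge-preserving map from a subcomplex $X$ to $\N(S)$ is induced by a mapping class, then $X$ lies in a simplex.
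\item If $S=S_{2,0}$, there is an edge-preserving map $\N(S)\to\CC(S)$ that agrees with no mapping class on any set with finite pointwise stabilizer.
\item Every finite subcomplex of $\N(S_{g,n})$ embeds in $\N(S_{g,n+1})$.
\end{enumerate}
\end{theorem}

Thus, for $g\geq1$, the complex $\N(S)$ contains a finite rigid set with finite pointwise stabilizer if and only if $\xi(S)\geq3$, and it is exhausted by such sets if and only if $g\geq2$. Applying Theorem \ref{thm:main} to each $X_i$ and using uniqueness, we also obtain simplicial rigidity in genus one.

\begin{corollary}
Let $S=S_{1,n}$ with $n\geq3$, and let $G_0<\mcg(S)$ be the stabilizer of a component $\N_0$. Every locally injective simplicial map $\N_0\to\CC(S)$ is induced by a unique mapping class. In particular,
\[\aut(\N_0)\cong G_0\qquad\text{and}\qquad \aut(\N(S))\cong G_0^{\,\mathbb N}\rtimes\operatorname{Sym}(\mathbb N).\]
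\end{corollary}

In genus one, no two curves of a component meet exactly once, so the usual arguments with chains are unavailable. The main new ingredient is a finite rigid set in a certain bipartite subgraph of $\CC(S_{0,5})$, built along a helix of arcs. Short cycles in $\CC(S_{0,5})$ and related graphs were used for other rigidity problems in \cite{Luo,KY,HOV}. We then propagate rigidity from one pants decomposition to the next, much as Tits does for the chambers of a building \cite[Chapter 4]{Ti}. In higher genus we follow Irmak \cite{Ir2} in detecting intersection number one, and we combine this with the rigid expansions of \cite{AL2,H1}, carried out using non-separating curves only. Unlike De Pool, we do not list the vertices of $X_1$, and we make no attempt to keep it small.

\subsection*{Plan of the paper}
Section \ref{sec:prelim} collects facts about curves, and Section \ref{sec:frs} gives a criterion for the existence of an exhaustion. Section \ref{sec:five} treats the five-holed sphere. Theorem \ref{thm:main} is proved for genus one in Section \ref{sec:one}. The remaining cases and Theorem \ref{thm:edge} are proved in Section \ref{sec:high}, and Theorem \ref{thm:sharp} in Section \ref{sec:fail}.

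\section{Preliminaries}\label{sec:prelim}

All surfaces are connected, orientable and of finite type. A \emph{hole} of a subsurface is a puncture or a boundary component, and we treat boundary components as punctures when convenient. We use the classification of surfaces and the change of coordinates principle freely; see \cite{FM}.

\subsection{Curves}
A \emph{curve} in a surface or subsurface is an isotopy class of simple closed curves that neither bound a disc nor are parallel to a hole. Two curves $a,b$ are \emph{disjoint} if $a\neq b$ and $i(a,b)=0$, that is, if they are neighbours in $\CC(S)$. Representatives are always taken in minimal position. A set of curves is identified with the full subcomplex it spans.

A \emph{chain} is a sequence of curves in which consecutive curves meet once and all other pairs are disjoint. We write $T_a$ for the Dehn twist about $a$. If $i(a,b)=1$, then $T_a(b)=T_b^{-1}(a)$.

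\subsection{Surfaces of small complexity}
The curves in a one-holed torus or four-holed sphere correspond to primitive vectors of $\Z^2$ up to sign. The intersection number is respectively once or twice the absolute value of the determinant. Two curves with determinant $\pm1$ are \emph{Farey partners}. Two distinct curves fill the surface and have at most two common Farey partners.

We need the following standard facts about a four-holed sphere.
\begin{itemize}
\item[(F1)] The Farey partners of a curve $z$ form a sequence $(u_k)_{k\in\Z}$ with $i(u_k,u_l)=2|k-l|$. The twist $T_z$ shifts this sequence by two, and a half twist about $z$ shifts it by one. The curves $z,u_k,u_{k+1}$ partition the holes in three different ways. A homeomorphism fixing $z$ and two of the $u_k$ fixes every curve and preserves orientation.
\item[(F2)] An essential arc with both ends on one hole misses exactly one curve, its \emph{slope}. Two disjoint such arcs have the same slope if they are based at different holes. If they are based at the same hole, their slopes are equal or are Farey partners.
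\end{itemize}
For complexity two we refer to \cite[Lemmas 2.1, 4.2 and 4.3]{Luo} and \cite[Section 3]{AL1}. Each curve in $S_{0,5}$ \emph{encloses} two punctures, and bounds a neighbourhood of an arc joining them.
\begin{itemize}
\item[(F3)] The graph $\CC(S_{0,5})$ has no embedded cycles of length three or four. Every closed path of length five is a \emph{pentagon}: there is a circle through the five punctures such that the five curves surround its five arcs. So all labelled pentagons are equivalent under $\mcg(S_{0,5})$, each is fixed pointwise by a reflection, and vertices at distance two in a pentagon are Farey partners.
\item[(F4)] Lifting curves through the hyperelliptic double cover gives an isomorphism $\CC(S_{0,5})\cong\CC(S_{1,2})$. It at most doubles intersection numbers. The separating curves of $S_{1,2}$ correspond to the curves enclosing one distinguished puncture.
\end{itemize}
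Similarly $\CC(S_{0,6})\cong\CC(S_{2,0})$. The non-separating curves of $S_{2,0}$ correspond to the arcs joining two of six marked points on a sphere. Disjoint curves correspond to disjoint arcs, and curves meeting once to arcs that meet only at one endpoint.

\begin{lemma}\label{lem:frame}
Let $x,y$ be disjoint curves in $S_{0,5}$. Suppose $f\in\mcg(S_{0,5})$ fixes $x$, $y$, two Farey partners of $x$ disjoint from $y$, and two Farey partners of $y$ disjoint from $x$. Then $f=1$.
\end{lemma}
\begin{proof}
By (F1), $f$ preserves orientation. Hence it is a product of powers of the half twists about $x$ and $y$, and both exponents vanish by (F1).
\end{proof}

\subsection{Pants decompositions}
A pants decomposition $P$ consists of $\xi(S)$ curves. It is \emph{non-separating} if $P\subset\N(S)$. Two of its curves $a\neq b$ are \emph{adjacent rel $P$} if they lie on the boundary of a common pair of pants. In that case the link of $P\setminus\{a,b\}$ in $\CC(S)$ is the curve complex of a five-holed sphere or a two-holed torus. Otherwise this link is the complete bipartite graph on the curves of two subsurfaces of complexity one.

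\begin{lemma}\label{lem:pants}
Let $R$ have positive genus and $\xi(R)\geq1$. Every simplex of $\N(R)$ extends to a non-separating pants decomposition $P$. Moreover, $P$ lies in a finite set of at least two non-separating curves that is connected under the relation of meeting once.
\end{lemma}
\begin{proof}
Let $W$ be a complementary component of the simplex with positive complexity. If $W$ has genus, add a non-separating curve of $W$. Otherwise two holes of $W$ are joined by a path outside $W$, and we add a curve separating them. Repeating this produces $P$.

The dual graph of $P$ is connected, has valence at most three, and has no separating edge. So every edge lies on an embedded cycle, and two embedded cycles through a vertex share an edge. For each embedded cycle, add to $P$ a curve that meets the curves of the cycle once and misses the rest of $P$.
\end{proof}

\subsection{Punctured tori}
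A simplex of $\N(S_{1,n})$ cuts the surface into annuli with punctures, arranged in a cycle. Thus the curves in a component of $\N(S_{1,n})$ become isotopic when the punctures are filled in. There are therefore infinitely many components, and the mapping class group permutes them transitively. The next lemma is a variant of known facts; compare \cite{GGV} for the first part and \cite{KLS} for the second.

\begin{lemma}\label{lem:colour}
For $n\geq2$, the vertices of $\N(S_{1,n})$ can be coloured with $n$ colours so that disjoint curves have different colours. The graph $\N(S_{1,2})$ is a forest.
\end{lemma}
\begin{proof}
Orient the curves of a component so that they are homologous in the closed torus, and fix one of them, $a$. The kernel of $H_1(S_{1,n})\to H_1(S_{1,0})$ is $\Z^n/\langle(1,\dots,1)\rangle$, generated by loops around the punctures. Colour $c$ by the sum modulo $n$ of the coordinates of $[c]-[a]$. Two disjoint curves cobound an annulus with $k$ punctures, where $0<k<n$, so their colours differ by $\pm k$.

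Now suppose $a$ lies on an embedded cycle in $\N(S_{1,2})$. Choose $v$ on the cycle with $i(v,a)$ maximal. This number is positive because there are no triangles. Cut along $v$ to get a four-holed sphere with boundary components $v^\pm$. Then $a$ splits into $e$ arcs from $v^+$ to $v^-$, together with $w$ arcs returning to $v^+$ and $w$ returning to $v^-$. We have $w\geq1$, since the algebraic intersection of $a$ and $v$ vanishes. By (F2), the returning arcs have a common slope $u_0$. A neighbour $u\neq u_0$ of $v$ in $\N(S_{1,2})$ crosses each of them at least twice, and separates $v^+$ from $v^-$. Hence $i(u,a)\geq4w+e>i(v,a)$. This is impossible, as $v$ has two neighbours on the cycle.
\end{proof}

\section{Finite rigid sets}\label{sec:frs}

Fix $S$ and $\N_0$ as in Theorem \ref{thm:main}, and write $\xi=\xi(S)$. A simplicial map is \emph{locally injective} if it is injective on the star of each vertex. Such a map is edge-preserving.

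\begin{definition}
Let $X\subset\N_0$ and $\xi(S')\leq\xi$, with $S'\neq S_{0,6}$ if $S=S_{2,0}$. A map $\phi:X\to\CC(S')$ is \emph{admissible} if one of the following holds:
\begin{itemize}
\item $\phi$ is simplicial and locally injective;
\item $g\geq2$, and $\phi$ is edge-preserving with image in $\N(S')$;
\item $g\geq2$, $S\neq S_{2,0}$, and $\phi$ is edge-preserving.
\end{itemize}
A statement about $\phi$ holds \emph{eventually} if there is a finite set $X_0\subset\N_0$ such that the statement holds for every admissible map whose domain contains $X_0$, whatever its target.
\end{definition}

If finitely many statements hold eventually, so does their conjunction. Therefore, to prove that a statement holds eventually, we may assume that the domain of $\phi$ contains any finite set chosen independently of $\phi$, and we may use finitely many instances of earlier such statements. We may also change coordinates in $S$. For example, Lemma \ref{lem:pants} shows that eventually $\xi(S')=\xi$, so that $\phi$ sends pants decompositions to pants decompositions. We assume this from now on.

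\begin{definition}
Let $Y\subset X\subset\N_0$ be finite sets. We say that $X$ is \emph{rigid over $Y$} if every admissible map $X\to\CC(S)$ that fixes $Y$ pointwise is the inclusion.
\end{definition}

\begin{lemma}\label{lem:plan}
Let $Y\subset\N_0$ be a finite set such that
\begin{itemize}
\item[(a)] eventually, $\phi|_Y$ is induced by a homeomorphism $S\to S'$;
\item[(b)] every vertex of $\N_0$ lies in a finite set that is rigid over $Y$.
\end{itemize}
Then $\N_0$ is an increasing union of finite sets $X_i\supset Y$ on which every admissible map is induced by a homeomorphism. A mapping class that fixes $Y$ pointwise fixes $\N_0$ pointwise.
\end{lemma}
\begin{proof}
A finite union of sets rigid over $Y$ is rigid over $Y$. By (b), we can exhaust $\N_0$ by such sets $X_i$, all containing the set $X_0$ provided by (a). Given an admissible map $\phi$ on $X_i$, choose a homeomorphism $h$ inducing $\phi|_Y$. Then $h^{-1}\circ\phi$ is admissible and fixes $Y$, so it fixes $X_i$. The last assertion follows from (b), because restrictions of mapping classes are admissible.
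\end{proof}

\section{Finite rigid sets for the five-holed sphere}\label{sec:five}

Let $W$ be a five-punctured sphere with two distinguished punctures, the \emph{poles}. Let $L\subset\CC(W)$ be spanned by the curves that separate the poles. These are the curves enclosing exactly one pole. In this section, a subgraph of $L$ is called \emph{rigid} if every injective simplicial map from it to $\CC(W)$ is induced by an element of $\mcg(W)$. We show that $L$ is exhausted by finite rigid subgraphs.

\subsection{Constructing the finite rigid set}
Take $W$ to be the Riemann sphere punctured at the poles $\pm2$ and at the points $p_j=e^{2\pi \mathrm{i}j/3}$. For $j\in\Z$, the spiral
\[\alpha_j(t)=(1+t)\exp\big(\pi \mathrm{i}j(2+t)/3\big),\qquad 0\leq t\leq1,\]
joins $p_j$ to the pole $2(-1)^j$. Let $a_j\in L$ be the curve around $\alpha_j$. Let $z_j=z_{j+3}$ be the curve around the straight segment $[p_{j+1},p_{j+2}]$; it does not belong to $L$.

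For $1\leq d\leq4$ and $0<t<1$, the number $\pi d(2+t)/3$ is not a multiple of $2\pi$. So $\alpha_j$ and $\alpha_{j+d}$ have disjoint interiors. In particular $a_j$ and $a_{j+1}$ are disjoint, and
\[(a_j,a_{j+1},a_{j+2},a_{j+3},z_j)\]
is a pentagon.

The arcs $\alpha_{j-1}$, $\alpha_{j+1}$ and $[p_{j+1},p_{j+2}]$ bound a triangle with no puncture inside. The cyclic order of these three sides is the same for all $j$. Hence there are half twists $s_j$ about $z_j$, all of the same handedness, with
\[s_j(a_{j-1})=a_{j+1},\qquad s_{j+3}=s_j.\]
In particular $s_j(a_{j+2})=a_{j+4}$. Put $u_{j,k}=s_j^k(a_{j+1})$. Applying $s_j^k$ to the path $(a_j,\dots,a_{j+3})$ gives an embedded path in $L$,
\[\Pi_{j,k}=(a_j,\;u_{j,k},\;u_{j+3,k-1},\;a_{j+3}).\]
We define
\[Z=\{a_0,\dots,a_{15}\}\cup\{u_{j,k}\;:\;0\leq j\leq15,\ 0\leq j+3k\leq14\}.\]
For each $0\leq j\leq12$, the set $Z$ contains $\Pi_{j,k}$ for five values of $k$.

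\subsection{Proving the rigidity of \texorpdfstring{$Z$}{Z}}
The first lemma recovers the missing curves $z_j$.

\begin{lemma}\label{lem:five}
Suppose $x,y\in\CC(W)$ are joined by five embedded paths $(x,u_k,w_k,y)$ with the $u_k$ distinct. Then $x$ and $y$ have a common neighbour.
\end{lemma}
\begin{proof}
By (F3), the curve $y$ and all the $w_k$ intersect $x$. Let $\Sigma$ be the four-holed sphere bounded by $x$. The arcs of $w_k\cap\Sigma$ have slope $u_k$ and miss $y$. By (F2), the slope of any arc of $y\cap\Sigma$ is equal to, or a Farey partner of, each $u_k$. At most four curves are related in this way to two different slopes. So all arcs of $y\cap\Sigma$ have the same slope, and this curve is disjoint from $x$ and $y$.
\end{proof}

\begin{lemma}\label{lem:Z}
The graph $Z$ is rigid.
\end{lemma}
\begin{proof}
Let $\phi:Z\to\CC(W)$ be injective and simplicial. By Lemma \ref{lem:five}, the path $(\phi(a_j),\dots,\phi(a_{j+3}))$ lies in a pentagon for $0\leq j\leq12$. So $\phi(a_j)$ and $\phi(a_{j+2})$ are Farey partners for $0\leq j\leq13$, and we may assume that $\phi$ fixes $a_0,\dots,a_3$.

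Suppose $\phi$ fixes $a_0,\dots,a_{j+3}$, where $0\leq j\leq11$. The path
\[\phi(\Pi_{j,1})=(a_j,\;\phi(u_{j,1}),\;\phi(a_{j+4}),\;a_{j+3})\]
forms a pentagon with $z_j$. So, in the four-holed sphere bounded by $a_{j+3}$, the curve $\phi(a_{j+4})$ is a Farey partner of both $z_j$ and $a_{j+2}$. It is therefore either $s_j(a_{j+2})=a_{j+4}$ or $s_j^{-1}(a_{j+2})$.

If $j=0$, the reflection fixing the pentagon $(a_0,\dots,a_3,z_0)$ exchanges these two curves, so we may assume $\phi(a_4)=a_4$. If $j\geq1$, then $s_j^{-1}(a_{j+2})$ is a common neighbour of $s_j^{-1}(a_{j+1})=a_{j-1}$ and $a_{j+3}$. The path $\Pi_{j-1,1}$ shows that $u_{j-1,1}\in Z$ is one too. Common neighbours are unique by (F3). Hence $s_j^{-1}(a_{j+2})=u_{j-1,1}$, and $\phi$ fixes this curve. Injectivity now gives $\phi(a_{j+4})=a_{j+4}$. Thus $\phi$ fixes $a_0,\dots,a_{15}$.

Finally, $\phi$ fixes each $u_{j,k}$ in the definition of $Z$, by induction on $|k|$. Indeed, $u_{j,0}=a_{j+1}$. For $k>0$, the curve $u_{j,k}$ is the common neighbour of $a_j$ and $u_{j+3,k-1}$. For $k<0$, it is the common neighbour of $a_j$ and $u_{j-3,k+1}$. In both cases the new indices are in the range defining $Z$.
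\end{proof}

\subsection{Constructing the exhaustion}
We now glue translates of $Z$, as in \cite{AL2,DP}. Consider the hexagon
\[H=\Pi_{0,0}\cup\Pi_{0,1}=(a_0,a_1,a_2,a_3,a_4,u_{0,1}).\]
The arcs $\alpha_0,\dots,\alpha_4$ form an embedded complete bipartite graph between the poles and the points $p_j$, except that the edge from $-2$ to $p_2$ is missing. This edge can be added without crossings. The curve around it is disjoint from $a_0$ and $a_4$, so it is $u_{0,1}$.

After a homeomorphism, then, the poles are the north and south poles, the $p_j$ are equally spaced on the equator, and the curves of $H$ surround the six half meridians through the $p_j$. We read off the following from this description. Vertices at distance two in $H$ are Farey partners. Every puncture is enclosed by some vertex of $H$. Two opposite vertices have a common neighbour, which surrounds an arc of the equator; for $a_0$ and $a_3$ this is $z_0$. A mapping class fixing $H$ pointwise also fixes these three equatorial curves, so it is trivial by Lemma \ref{lem:frame}.

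\begin{lemma}\label{lem:L}
Every finite subset of $L$ lies in a finite rigid subgraph of $L$.
\end{lemma}
\begin{proof}
Let $\rho$ be the rotation of order three about the poles, so that $\rho(H)=H$. Let $G$ be the group of orientation-preserving mapping classes fixing both poles. It is a quotient of the three-strand braid group of the annulus, and is generated by $\rho$ and $s_0$; see \cite{KP}. It acts transitively on the vertices of $L$. Hence $L$ is exhausted by the sets $Z_r=\bigcup f(Z)$, where $f\in G$ runs over the elements of word length at most $r$.

Let $\phi:Z_r\to\CC(W)$ be injective and simplicial. By Lemma \ref{lem:Z}, it agrees on each $f(Z)$ with a mapping class $h_f$. Since $Z$ contains $H$ and $s_0(H)=\Pi_{0,1}\cup\Pi_{0,2}$, we have
\[f(H)\subset f(Z)\cap f\rho(Z),\qquad fs_0(H)\subset f(Z)\cap fs_0(Z).\]
As $H$ has trivial pointwise stabilizer, all the $h_f$ coincide.
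\end{proof}

\section{Finite rigid exhaustion in genus one}\label{sec:one}

In this section $S=S_{1,n}$ with $n\geq3$, so admissible maps are locally injective.

\subsection{Constructing the initial set}
Write a pants decomposition in $\N_0$ as $P=\{a_i:i\in\Z/n\}$, in cyclic order. Let $\Sigma_i$ be the four-holed sphere containing $a_i$ that is obtained by cutting along $P\setminus\{a_i\}$. By (F1), the non-separating Farey partners of $a_i$ in $\Sigma_i$ form a single orbit under $T_{a_i}$. Choose one of them, $b_i$. For one fixed choice of $P$, we define
\[Y=\{a_i,\ b_i,\ T_{a_i}(b_i)\;:\;i\in\Z/n\}.\]

Cutting along $P\setminus\{a_i,a_{i+1}\}$ leaves a five-holed sphere $W_i\supset\Sigma_i\cup\Sigma_{i+1}$. Take its two boundary components as poles. Then the link $L_i$ of $P\setminus\{a_i,a_{i+1}\}$ in $\N_0$ is a copy of $L$. Since $n\geq3$, it lies in the star of a vertex, so admissible maps are injective on it.

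\subsection{Proving that the initial set is preserved}

\begin{lemma}\label{lem:adj}
Let $P\subset\N_0$ be any pants decomposition. Eventually, $\phi(a_i)$ and $\phi(a_j)$ are adjacent rel $\phi(P)$ if and only if $j=i\pm1$.
\end{lemma}
\begin{proof}
If $j\neq i,i\pm1$, then $(a_i,a_j,b_i,b_j)$ is an embedded cycle in the link of $P\setminus\{a_i,a_j\}$. Its image is embedded, so $\phi(a_i)$ and $\phi(a_j)$ are not adjacent, by (F3) and (F4).

It follows that $\phi(a_i)$ is adjacent to at least one of $\phi(a_{i\pm1})$. Thus $\phi$ maps $L_{i-1}$ or $L_i$ into the curve complex of a surface of complexity two. By Lemma \ref{lem:L} and (F4), eventually
\begin{equation}\label{eq:four}
i(\phi(a_i),\phi(b_i))\leq4.
\end{equation}
This applies to every choice of $P$, $i$ and $b_i$.

Suppose $\phi(a_i)$ and $\phi(a_{i+1})$ are not adjacent. Let $(x,y,x',y',x'',y'')$ be a copy of the hexagon $H$ in $L_i$. Its images under $T_y^k$, for $0\leq k\leq81$, all contain $x$ and $x'$. Since $L_i$ is mapped to a complete bipartite graph, the images of $x$, $x'$ and the $82$ curves $T_y^k(x'')$ lie in one subsurface of complexity one. By \eqref{eq:four}, applied to the pants decompositions given by the edges of these hexagons, each $\phi(T_y^k(x''))$ meets $\phi(x)$ and $\phi(x')$ at most four times. But a vector of $\Z^2$ is determined by its determinants with two independent vectors. So there are at most $9^2=81$ such curves, contradicting injectivity.
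\end{proof}

\begin{lemma}\label{lem:type}
Let $P\subset\N_0$ be any pants decomposition. Eventually, $\phi|_P$ is induced by a homeomorphism $S\to S'$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:adj}, cutting along $\phi(P\setminus\{a_i,a_{i+1}\})$ leaves a component $W_i'$ of complexity two. Suppose it is a two-holed torus. By Lemma \ref{lem:L} and (F4), some vertex $x$ of the hexagon $H\subset L_i$ is sent to the boundary of a one-holed torus in $W'_i$. A neighbour $y\in H$ of $x$ is sent into this torus. Then, in the image of $(P\setminus\{a_i,a_{i+1}\})\cup\{x,y\}$, the curve $\phi(y)$ is adjacent only to $\phi(x)$. This contradicts Lemma \ref{lem:adj}. So every $W_i'$ is a five-holed sphere, and Lemma \ref{lem:L} shows that $\phi(b_i)$ is a Farey partner of $\phi(a_i)$.

Next suppose that three distinct curves of $\phi(P)$ bound a pair of pants. Then $n=3$, by Lemma \ref{lem:adj}. No two of the curves lie on a second common pair of pants, since no $W_i'$ has genus. So each of them bounds a twice-punctured disc on its other side. By (F1), $\phi(b_0)$ then separates $\phi(a_1)$ from $\phi(a_2)$. This contradicts Lemma \ref{lem:adj} for $\{b_0,a_1,a_2\}$.

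Hence each $\phi(a_i)$ lies on two different pairs of pants, one shared with $\phi(a_{i-1})$ and the other with $\phi(a_{i+1})$, and the third hole of each is a puncture. So $\phi(P)$ cuts $S'$ into a cycle of once-punctured annuli, in the same order as $P$.
\end{proof}

\begin{lemma}\label{lem:Yone}
Eventually, $\phi|_Y$ is induced by a homeomorphism.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:type}, we may assume that $S'=S$ and that $\phi$ fixes $P$. By Lemma \ref{lem:L}, $\phi$ agrees on $Y\cap L_i$ with some $f_i\in\mcg(W_i)$. Let $\eps_i=\pm1$ according to whether $f_i$ preserves orientation. Then
\[\phi(T_{a_j}(b_j))=T_{a_j}^{\eps_i}(\phi(b_j))\qquad\text{for }j=i,\,i+1,\]
so all the $\eps_i$ are equal. After composing with a reflection that fixes $P$, we may assume they equal $1$.

The curve $\phi(b_i)$ is a Farey partner of $a_i$ in $\Sigma_i$. It is non-separating, by Lemma \ref{lem:type} applied to $(P\setminus\{a_i\})\cup\{b_i\}$. So $\phi(b_i)=T_{a_i}^{k_i}(b_i)$ for some $k_i$, and $\phi|_Y$ is induced by $\prod_i T_{a_i}^{k_i}$.
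\end{proof}

\subsection{Constructing the exhaustion}

\begin{lemma}\label{lem:gallery}
Any two pants decompositions in $\N_0$ are joined by a sequence of pants decompositions in $\N_0$ in which one curve is changed at a time.
\end{lemma}
\begin{proof}
The complex $\N_0$ is connected and each edge lies in a pants decomposition. So it suffices to treat the pants decompositions containing a given curve $a_0$. We use Putman's trick \cite{Pu}. The braid group of the annulus $S\setminus a_0$ acts transitively on them. Fix one, $P$. The action is generated by $T_{a_1}$ and the standard half twists, which are supported in $\Sigma_1,\dots,\Sigma_{n-1}$. Each generator changes at most one curve of $P$, and the lemma follows by induction on word length.
\end{proof}

\begin{lemma}\label{lem:genone}
Every vertex of $\N_0$ lies in a finite set that is rigid over $Y$.
\end{lemma}
\begin{proof}
Let $K$ be the union of all finite sets that are rigid over $Y$. Call a pants decomposition $Q\subset K$ \emph{framed} if, for each $x\in Q$, the set $K$ contains two Farey partners of $x$ disjoint from $Q\setminus\{x\}$. The decomposition $P\subset Y$ is framed.

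We claim that if $Q$ is framed and $x,y\in Q$ are distinct, then $K$ contains the link of $Q\setminus\{x,y\}$ in $\N_0$.

Suppose first that $x$ and $y$ are adjacent rel $Q$, so that this link is a copy of $L$. Let $v$ be one of its vertices. Choose a set $X$, rigid over $Y$, containing $Q$ and the four partners of $x$ and $y$. By Lemma \ref{lem:L}, choose a finite rigid subgraph $Z'$ of the link containing $v$, $x$, $y$ and these partners. An admissible map $X\cup Z'\to\CC(S)$ that fixes $Y$ also fixes $X$. It therefore sends $Z'$ injectively into the curve complex of the same five-holed sphere. There it agrees with a mapping class, which is trivial by Lemma \ref{lem:frame}. So $X\cup Z'$ is rigid over $Y$, and $v\in K$.

In particular, $K$ contains the link of $Q\setminus\{x\}$ for every $x\in Q$. If $x$ and $y$ are not adjacent, each vertex in the link of $Q\setminus\{x,y\}$ lies in the link of $Q\setminus\{x\}$ or of $Q\setminus\{y\}$. This proves the claim.

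If $Q'\subset\N_0$ differs from $Q$ in one curve, then every codimension-one face of $Q'$ contains a codimension-two face of $Q$. By the claim, $Q'$ is framed. Lemma \ref{lem:gallery} now gives $K=\N_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in genus one]
Lemmas \ref{lem:Yone} and \ref{lem:genone} verify the hypotheses of Lemma \ref{lem:plan}. For uniqueness, suppose that a mapping class fixes $Y$ pointwise. It preserves each pair of pants of $P$, and it preserves orientation by (F1). So it is a product of twists about $P$, and it is trivial because it fixes every $b_i$.
\end{proof}

\section{Finite rigid exhaustion in higher genus}\label{sec:high}

In this section $g\geq2$, so $\N_0=\N(S)$.

\subsection{Constructing the initial set}
Take a polygon whose sides are indexed cyclically by $\Z/(2g+2)$. Gluing two copies along their even sides gives a sphere $U^+$ with $g+1$ boundary components. Its double $U^+\cup U^-$ is a closed surface of genus $g$. We obtain $S$ by removing $n$ points from the interior of one of the polygons $\Delta\subset U^+$.

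The copies of side $i$ form a curve $c_i$, and we put
\[C=\{c_i:i\in\Z/(2g+2)\}.\]
Cyclically consecutive curves of $C$ meet once, and all other pairs are disjoint. The curves with odd index bound $U^+$ and $U^-$.

For odd $j$, a \emph{stem} at $c_j$ is an embedded arc that starts on side $j$ of $\Delta$, runs in the interior of $\Delta$ through all the punctures, and ends at the last one. It defines a \emph{fan} $\{f_0,\dots,f_n\}$. Here $f_0=c_j$, and $f_k$ bounds a neighbourhood in $U^+$ of the union of $c_j$ with the stem up to the $k$th puncture. The curves $f_{k-1}$ and $f_k$ cobound a once-punctured annulus. Each $f_k$ meets $c_{j-1}$ and $c_{j+1}$ once, and meets no other curve of $C$.

Choose a stem at $c_1$. Prolong it to side $3$ and delete its initial segment up to the first puncture; the result is a stem at $c_3$. Continuing in this way gives fans $F_1,F_3,\dots,F_{2g+1}$. If $n=0$, we put $F_j=\{c_j\}$.

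For $g\geq3$ and odd $k$, a thin neighbourhood of $c_k\cup c_{k+1}\cup c_{k+2}$ has two boundary curves $m_k^\pm\subset U^\pm$. They meet $c_{k-1}$ and $c_{k+3}$ once, and meet no other curve of $C$. Put $M_k=\{m_k^+,m_k^-\}$; if $g=2$, put $M_k=\emptyset$. Finally, let
\[D_l=\{T_{c_l}^{\pm1}(c_{l+1})\}=\{T_{c_{l+1}}^{\pm1}(c_l)\}.\]
We define
\[Y=C\cup F_1\cup M_1\cup D_1.\]

We will use that the pure mapping class group $\pmcg(S)$ is generated by the twists about
\[\Gamma=F_1\cup\{c_2,\dots,c_{2g+1}\}\cup M_{2g-1}.\]
Indeed, these include the Humphries generators for a punctured surface \cite[Section 4.4.4]{FM}.

\subsection{Enlarging the initial set}
Following \cite{AL2,H1}, a finite set $A$ \emph{determines} $c$ if $c$ is the only vertex of $\CC(S)$ disjoint from every element of $A$. For $B\subset\N(S)$, let $\cl(B)$ be the set obtained from $B$ by repeatedly adding non-separating curves determined by those already present. This operation commutes with mapping classes. An edge-preserving map that fixes $A$ pointwise fixes any curve determined by $A$. So each vertex of $\cl(Y)$ lies in a finite set that is rigid over $Y$.

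\begin{remark}\label{rmk:stem}
Let $A\subset C$ contain $c_j$ and one of $c_{j\pm1}$, and let $\{f_0,\dots,f_n\}$ be a fan at $c_j$. The curves $A\cup\{f_1,\dots,f_k\}$ cut the annulus between $f_0$ and $f_k$ into discs with at most one puncture. So a curve disjoint from all of them also avoids the stem up to the $k$th puncture. In other words, adding $f_1,\dots,f_k$ to $A$ removes $k$ punctures from its complement.
\end{remark}

\begin{lemma}\label{lem:move}
The set $\cl(C\cup F_j)$ does not depend on $j$. Moreover,
\[\cl(Y)=\cl(C\cup F_j\cup M_k\cup D_l)\]
for all odd $j,k$ and all $l$.
\end{lemma}
\begin{proof}
\emph{Fans.} For odd $1\leq j\leq2g-1$, write $F_j=\{f_k\}$ and $F_{j+2}=\{f_k'\}$. Let $A=C\setminus\{c_{j+1},c_{j+3}\}$. The complement of $A$ consists of two annuli, one on each side of $c_{j+2}$, and the one in $U^+$ contains all the punctures. For $1\leq k\leq n$, adding $f_1,\dots,f_{n-k}$ leaves $k$ punctures in this annulus. The curves $f'_1,\dots,f'_{k-1}$ then cut it into once-punctured annuli, the last of which lies between $f'_{k-1}$ and $f'_k$. Thus
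\[A\cup\{f_1,\dots,f_{n-k}\}\cup\{f'_1,\dots,f'_{k-1}\}\]
determines $f_k'$. By induction $F_{j+2}\subset\cl(C\cup F_j)$, and the reverse inclusion is symmetric.

\emph{The sets $M_k$.} Let $g\geq3$ and
\[B_k=(C\setminus\{c_{k-1},c_{k+3}\})\cup F_{k+4}.\]
The complement of $C\setminus\{c_{k-1},c_{k+3}\}$ consists of one annulus in each of $U^\pm$. By Remark \ref{rmk:stem}, the only curves disjoint from $B_k$ are $m_k^+$ and $m_k^-$. Each of $m^+_{k-2}$ and $m^+_{k+2}$ intersects $m_k^+$ and is disjoint from $m_k^-$, and the same holds with the signs exchanged. Hence $M_k$ lies in both $\cl(B_k\cup M_{k-2})$ and $\cl(B_k\cup M_{k+2})$.

\emph{The sets $D_l$.} Let $A_l$ consist of the chain $c_{l+3},\dots,c_{l-2}$, which has length $2g-2$, together with the fan at one of its odd curves. By Remark \ref{rmk:stem}, a curve disjoint from $A_l$ lies in the one-holed torus filled by $c_l$ and $c_{l+1}$, or is its boundary. The curve $c_{l-1}$ meets this torus in an essential arc missing $c_{l+1}$. So $A_l\cup\{c_{l-1}\}$ determines $c_{l+1}$. Applying $T_{c_l}^{\pm1}$, which fixes $A_l$, gives $D_l\subset\cl(A_l\cup D_{l-1})$. Symmetrically, $D_l\subset\cl(A_l\cup D_{l+1})$.

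Since $B_k$ and $A_l$ lie in $\cl(C\cup F_j)$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:genhigh}
We have $\cl(Y)=\N(S)$.
\end{lemma}
\begin{proof}
Put $K=\cl(Y)$. Given $i$, choose $j,k,l$ so that $c_i$ meets no curve of $F_j\cup M_k\cup D_l$. Then $T_{c_i}^{\pm1}$ fixes this set and sends $C$ into $C\cup D_{i-1}\cup D_i\subset K$. By Lemma \ref{lem:move}, $K$ is invariant under $T_{c_i}^{\pm1}$.

Now let $x\in F_1\cup M_{2g-1}$. The twist $T_x$ fixes $F_1\cup M_{2g-1}\cup D_{2g-1}$. If $x$ meets $c_i$, it does so once, and $T_x^{\pm1}(c_i)=T_{c_i}^{\mp1}(x)\in K$. So $K$ is invariant under $T_x^{\pm1}$ as well. Hence it is invariant under $\pmcg(S)$, which acts transitively on non-separating curves.
\end{proof}

\subsection{Detecting intersection number one}
We first fix a configuration for the case $S\neq S_{2,0}$. Let $a,b,c$ be a chain whose regular neighbourhood has connected complement. The boundary curves $d,e$ of this neighbourhood are distinct and non-separating. Extend $\{a,c,d,e\}$ to a non-separating pants decomposition $P$.

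Cutting along $P\setminus\{c,d\}$ leaves a five-holed sphere $W$. Its holes are the two sides $a^\pm$ of $a$, one side of $e$, and the other two holes $y,y'$ of the pair of pants beyond $d$. We label them so that $y$ is joined to $e$ outside $W$. Draw a circle through the holes in the order
\[a^+,\ e,\ a^-,\ y,\ y'.\]
Each curve of the resulting pentagon separates $a^+$ from $a^-$, or $e$ from $y$. So this pentagon lies in the link of $P\setminus\{c,d\}$ in $\N(S)$. By symmetry, the link of $P\setminus\{c,e\}$ in $\N(S)$ also contains a pentagon.

The first case of the next proof is Irmak's argument \cite[Lemma 2.3]{Ir2}.

\begin{lemma}\label{lem:distinct}
If two curves meet once, then eventually their images are distinct.
\end{lemma}
\begin{proof}
It suffices to treat one such pair. Suppose $S\neq S_{2,0}$. In the pentagon above, let $u$, $w$ and $v$ enclose $\{a^-,y\}$, $\{y,y'\}$ and $\{a^+,e\}$. Both $u$ and $w$ are disjoint from the $\xi-1$ curves of $(P\setminus\{c,d\})\cup\{v\}$. So $\phi(u)$ and $\phi(w)$ are not disjoint. A chord of the circle from $a^+$ to $a^-$ closes up to a curve $x$ that meets $u$ once and is disjoint from $w$. Then $\phi(x)$ is disjoint from $\phi(w)$, whence $\phi(x)\neq\phi(u)$.

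Suppose $S=S_{2,0}$ and $i(a,b)=1$. If $\phi$ is locally injective, we use that $a$ and $b$ have a common neighbour in $\N(S)$. Otherwise $\phi$ takes values in $\N(S_{2,0})$ or $\N(S_{1,3})$. Vertex links in the first complex are copies of $\N(S_{1,2})$, and the second complex can be coloured with three colours. By Lemma \ref{lem:colour}, vertex links are bipartite in both cases.

View $a$ and $b$ as arcs joining the marked points $1,2$ and $2,3$. Draw a circle through the points $1,4,3,5,6$, in this order, having $a\cup b$ as a chord. Its five arcs form a cycle of length five in $\N(S)$, and each is disjoint from $a$ or from $b$. If $\phi(a)=\phi(b)$, this odd cycle is mapped to the link of $\phi(a)$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:count}
Let $A_1,A_2$ be finite sets of curves in $S'$, each having at least two elements and connected under the relation of intersecting. Suppose that every curve of $A_1$ is disjoint from every curve of $A_2$, and that $A_j$ contains $k_j$ pairwise disjoint curves, where $k_1+k_2=\xi(S')-1$. Then $A_1$ and $A_2$ fill the two sides of a separating curve, and these sides have complexities $k_1$ and $k_2$.
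\end{lemma}
\begin{proof}
The two sets fill disjoint connected subsurfaces, in which none of their curves is peripheral. Besides the given $k_1+k_2$ curves, there is room for only one boundary curve. The two subsurfaces therefore lie on its two sides and have no other boundary, and the given curves are pants decompositions of them.
\end{proof}

\begin{lemma}\label{lem:meet}
If two curves meet once, then eventually their images intersect.
\end{lemma}
\begin{proof}
Suppose $S\neq S_{2,0}$, and assume $i(\phi(a),\phi(b))=0$ in the configuration above. Let $\Sigma$ be the subsurface of complexity one obtained by cutting along $\phi(P\setminus\{c\})$. By Lemma \ref{lem:distinct}, $\phi(b)$ lies in $\Sigma$ and differs from $\phi(c)$. So $\phi(b)$ and $\phi(c)$ fill $\Sigma$. A pentagon has no edge-preserving map to a bipartite graph, so $\phi(d)$ and $\phi(e)$ are adjacent to $\phi(c)$ rel $\phi(P)$. That is, they are boundary curves of $\Sigma$.

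Let $R$ be the complement of the one-holed torus filled by $b$ and $c$, so that $\xi(R)=\xi-2\geq2$. We claim that $R$ has a non-separating pants decomposition $Q$, not containing $d$ or $e$, whose curves meet each of $d,e$ at most once. Take any non-separating pants decomposition of $R$, and an embedded cycle in its dual graph through the pair of pants containing $\partial R$. Realize this cycle by two disjoint curves that pass on either side of $\partial R$ and are parallel elsewhere. Like $d$ and $e$, they are non-separating and cobound a pair of pants with $\partial R$. The claim follows by change of coordinates.

The curves of $\phi(Q)$ are disjoint from $\phi(b)$ and $\phi(c)$, so they do not intersect $\phi(d)$ or $\phi(e)$. They differ from $\phi(d)$ and $\phi(e)$, by preservation of edges and Lemma \ref{lem:distinct}. Thus $\phi(Q\cup\{c,d,e\})$ consists of $\xi+1$ disjoint curves, a contradiction.

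Now suppose $S=S_{2,0}$. Given a one-holed torus in $S$, take three curves in it that pairwise meet once. Their images are distinct, and are disjoint from the image of a curve in the complementary torus. Since $\xi=3$, two of them intersect. Doing the same in the complementary torus and applying Lemma \ref{lem:count}, we obtain two pairs of curves whose images fill the two sides of a separating curve. Both sides have complexity one.

Let $i(a,b)=1$, and let $z$ be the separating curve obtained in this way from the torus filled by $a$ and $b$. Each of $\phi(a),\phi(b)$ equals $z$ or lies in the side corresponding to this torus. If they do not intersect, we may therefore assume that $\phi(a)=z$. Choose a non-separating pants decomposition $\{b_1,b_2,d\}$ with $i(a,b_j)=1$ and $d$ disjoint from $a$. If $\phi(b_j)$ intersected $z$, then Lemma \ref{lem:count}, applied with an intersecting pair from the torus complementary to $a\cup b_j$, would place $z$ inside a one-holed torus or a thrice-punctured disc. Then $z$ would be non-separating or would bound a twice-punctured disc, which is not the case. Hence $\phi(a),\phi(b_1),\phi(b_2),\phi(d)$ are four disjoint curves, a contradiction.
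\end{proof}

\begin{lemma}\label{lem:once}
If $i(a,b)=1$, then eventually $i(\phi(a),\phi(b))=1$, and $\phi(T_b(a))$ lies in the one-holed torus filled by $\phi(a)$ and $\phi(b)$.
\end{lemma}
\begin{proof}
Let $R$ be the complement of the torus filled by $a$ and $b$, and let $A\subset\N(R)$ be a set as in Lemma \ref{lem:pants}. By Lemma \ref{lem:meet}, we can apply Lemma \ref{lem:count} to $\{\phi(a),\phi(b)\}$ and $\phi(A)$. So $\phi(a)$ and $\phi(b)$ fill a subsurface $V$ of complexity one with a single boundary component, and $\phi(A)$ fills the complement. The curve $\phi(T_b(a))$ is disjoint from $\phi(A)$ and intersects $\phi(a)$, so it lies in $V$.

If $V$ is a one-holed torus, then $\phi(a)$ and $\phi(b)$ are both non-separating. If it is a thrice-punctured disc, then both bound twice-punctured discs. By Lemma \ref{lem:pants}, the second alternative would spread to the image of a whole pants decomposition containing $a$. Then $S'$ would have at least $2\xi$ punctures. Since $\xi(S')=\xi\geq3$, this forces $S'=S_{0,6}$ and $S=S_{2,0}$, which we have excluded. So $V$ is a torus.

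Extend $a,b$ to a chain $a,b,c$, and let $V'$ be the torus filled by $\phi(b)$ and $\phi(c)$. We have $V\neq V'$, because $\phi(a)$ and $\phi(c)$ are disjoint. The curve $\phi(c)$ meets $V$ in arcs that miss $\phi(a)$, and each such arc crosses $\phi(b)$ at least $i(\phi(a),\phi(b))$ times. If this number exceeded one, $V$ would contain a subarc $\tau$ of $\phi(c)$ joining consecutive points of $\phi(b)\cap\phi(c)$. All these intersections have the same sign, as they take place in the torus $V'$. So a neighbourhood of $\phi(b)\cup\tau$ would be a one-holed torus in $V\cap V'$, giving $V=V'$.
\end{proof}

\subsection{Proving that the initial set is preserved}

\begin{lemma}\label{lem:annulus}
If two non-separating curves $a,c$ cobound a once-punctured annulus, then eventually so do $\phi(a)$ and $\phi(c)$.
\end{lemma}
\begin{proof}
Choose $b$ meeting each of them once. The three curves fill a torus with one puncture and one boundary component. Its complement $R$ has positive genus and complexity $\xi-3\geq1$. Take $A\subset\N(R)$ as in Lemma \ref{lem:pants}, and apply Lemma \ref{lem:count} to $\phi(\{a,b,c\})$ and $\phi(A)$. The first set fills a subsurface of complexity two with one boundary component. It is a chain by Lemma \ref{lem:once}, so this subsurface is a torus with one puncture and one boundary component. The curves $\phi(a)$ and $\phi(c)$ cut it into two pairs of pants, one of which is the required annulus.
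\end{proof}

Fix an orientation of $S'$. If $i(a,b)=1$, Lemma \ref{lem:once} shows that eventually $\phi(T_b(a))$ is a common Farey partner of $\phi(a)$ and $\phi(b)$. So there is a sign $\eps(b,a)=\pm1$, depending on $\phi$, with
\[\phi(T_b(a))=T_{\phi(b)}^{\eps(b,a)}(\phi(a)).\]

\begin{lemma}\label{lem:sign}
Given finitely many pairs $(b,a)$ with $i(a,b)=1$, eventually there is an orientation of $S'$ for which all of them satisfy
\[\phi(T_b^{\pm1}(a))=T_{\phi(b)}^{\pm1}(\phi(a)).\]
\end{lemma}
\begin{proof}
Each of the following identities holds eventually.

(i) If $a$ and $c$ are disjoint and both meet $b$ once, then $\eps(b,a)=\eps(b,c)$. Indeed, $T_b(a)$ and $T_b(c)$ are disjoint, whereas with opposite signs their images would have algebraic intersection $\pm2$.

(ii) We have $\eps(b,T_b^{-1}(a))=\eps(b,a)$. To see this, take a chain $a,b,c,d$ and put $x=T_dT_c(b)=T_b^{-1}T_d(c)$. The map $T_dT_c$ sends $(b,d)$ to $(x,c)$, and $T_b^{-1}T_d$ sends $(a,b,c)$ to $(T_b^{-1}(a),b,x)$. So every curve in the sequence $a,\,c,\,x,\,T_b^{-1}(a)$ meets $b$ once, and consecutive ones are disjoint. Now apply (i). It follows that
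\[\phi(T_b^{-1}(a))=T_{\phi(b)}^{-\eps(b,a)}(\phi(a)).\]

(iii) We have $\eps(a,b)=\eps(b,a)$, by the last formula and $T_a(b)=T_b^{-1}(a)$.

Having eventually equal signs is an equivalence relation on pairs, invariant under $\pmcg(S)$. This group acts transitively on pairs. It therefore suffices to check that each twist about a curve of $\Gamma$ sends $(c_{2g},c_{2g+1})$ to an equivalent pair. For the twists about $c_{2g}$ and $c_{2g+1}$, use (ii) and (iii). For the twist about $c_{2g-1}$, use (i) and (iii): the curve $c_0$ meets $c_{2g+1}$ once, and is disjoint from both $c_{2g}$ and its image. The other twists fix the pair. So eventually all the given signs agree, and we orient $S'$ to make them positive.
\end{proof}

\begin{lemma}\label{lem:Yhigh}
Eventually, $\phi|_Y$ is induced by a homeomorphism $S\to S'$.
\end{lemma}
\begin{proof}
Write $F_1=\{f_0,\dots,f_n\}$. By Lemma \ref{lem:once}, the image of $c_1,\dots,c_{2g+1}$ is a chain, so $S'$ has genus at least $g$. By Lemma \ref{lem:annulus}, the curves $\phi(f_k)$ bound $n$ consecutive once-punctured annuli, so $S'$ has at least $n$ punctures. As $\xi(S')=\xi$, both bounds are equalities. Orient $S'$ as in Lemma \ref{lem:sign}, for the finitely many pairs used below.

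Let $E$ be a neighbourhood of the annulus between $f_0$ and $f_n$, and define $E'\subset S'$ in the same way. If $n=0$, these are neighbourhoods of $c_1$ and $\phi(c_1)$. The curve $\phi(c_2)$ crosses each $\phi(f_k)$ once, and $\phi(c_3),\dots,\phi(c_{2g+1})$ lie outside $E'$. Choose an orientation-preserving homeomorphism $E\to E'$ sending each $f_k$ to $\phi(f_k)$, and the arc $c_2\cap E$ to $\phi(c_2)\cap E'$. Extend it over neighbourhoods of $c_2,\dots,c_{2g+1}$, one band at a time. The resulting subsurfaces have genus $g$ and contain all the punctures, so their complements are discs. Extend over these too. We may thus assume that $S'=S$ as oriented surfaces, and that $\phi$ fixes $F_1$ and $c_2,\dots,c_{2g+1}$.

By Lemma \ref{lem:sign}, $\phi$ fixes $D_1$. To reach $c_0$, let $\delta=\pm1$ and define
\[x_1=c_1,\qquad x_k=T_{c_k}^{\delta}(x_{k-1})\quad(2\leq k\leq2g+1).\]
The hyperelliptic quotient of the closed surface is the double of the polygon, and $c_i$ is the preimage of side $i$. Then $x_k$ is the preimage of the diagonal spanning sides $1,\dots,k$, drawn in one of the two polygons according to $\delta$. In particular $i(x_{k-1},c_k)=1$. Choose $\delta$ so that this polygon is not the image of $\Delta$. The curves and the isotopies involved then avoid a disc containing the punctures, and $x_{2g+1}=c_0$ in $S$. By Lemma \ref{lem:sign}, $\phi$ fixes each $x_k$, and hence $c_0$. This finishes the proof if $g=2$.

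Let $g\geq3$. The set $B_1$ from the proof of Lemma \ref{lem:move} lies in $\cl(C\cup F_1)$, so we may assume that $\phi$ fixes it. Then $\phi$ permutes the two curves of $M_1$. If $n\geq1$, it cannot exchange them, because $f_1$ is disjoint from $m_1^-$ and intersects $m_1^+$. If $n=0$ and it exchanges them, we compose with the hyperelliptic involution, which fixes $C\cup D_1$ and exchanges $m_1^+$ with $m_1^-$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:edge} for $g\geq2$]
Lemmas \ref{lem:Yhigh} and \ref{lem:genhigh} verify the hypotheses of Lemma \ref{lem:plan}, which gives the exhaustion. By the same lemma, two homeomorphisms that agree on $X_i$ agree on $\N(S)$. They are therefore isotopic, up to the hyperelliptic involution if $S=S_{2,0}$; see \cite{Ir1}.
\end{proof}

\section{Failure of finite rigidity}\label{sec:fail}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
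First, a finite rigid set $X$ is connected. Otherwise, take vertices $a,b$ in different components of $X$, and a mapping class $f$ with $i(a,f(b))\neq i(a,b)$. Apply $f$ to the component of $b$ and fix the rest of $X$. The resulting map is locally injective and is not induced by a mapping class.

(1) Here $S=S_{1,n}$ with $n\leq2$. If $n\leq1$, then $\N(S)$ has no edges and we are done. If $n=2$, then a finite rigid set $X$ is a tree, by Lemma \ref{lem:colour}. If it is not a simplex, it contains an embedded path $(v,u,w)$ with $v$ a leaf. Send $v$ to $T_v^k(w)$ and fix all other vertices. For large $k$, this map is injective and simplicial, and it changes $i(v,w)$.

(2) The first assertion holds because $\N(S)$ is disconnected. For the second, the colouring of Lemma \ref{lem:colour} gives an edge-preserving map from $\N(S)$ to a non-separating pants decomposition. If $n\leq1$, use a constant map instead. If this map agrees with a mapping class on $X$, then $X$ lies in a simplex.

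(3) View the vertices of $\N(S)$ as arcs on a sphere with six marked points. Fix one marked point $p$ and one non-separating curve $c$. By (F4), the link of $c$ in $\CC(S)$ is isomorphic to $\CC(S_{0,5})$. Send every arc ending at $p$ to $c$. Any other arc defines a vertex of $\CC(S_{0,5})$ once $p$ is forgotten; send it to the corresponding vertex of the link of $c$.

Two disjoint arcs have no common endpoint. So at most one of them ends at $p$, and if neither does, they remain distinct and disjoint after $p$ is forgotten. The map is therefore edge-preserving. Its image is fixed pointwise by $T_c$. If it agrees on $X$ with a mapping class $h$, then $X$ is fixed pointwise by $h^{-1}T_ch$, which has infinite order.

(4) Realize the finitely many curves in minimal position, and remove a point of $S$ lying on none of them. The curves remain non-separating and pairwise non-isotopic, and disjoint curves remain disjoint.
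\end{proof}

\end{document}
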